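\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\optkz}{\opt_{k,z}}
\newcommand{\dmin}{\Delta_{\min}}
\newcommand{\dmax}{\Delta_{\max}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{$k$-Center Clustering with Outliers in Sliding Windows:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-center problem with $z$ outliers, all but $z$ points of a given set
must be covered by $k$ balls of the smallest possible common radius. De Berg,
Monemizadeh and Zhong proved that a $(1+\eps)$-approximation can be maintained
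deterministically in the sliding-window model with $O((kz/\eps^d)\log\sigma)$
storage, where $d$ is the doubling dimension of the underlying space and
$\sigma$ is the spread of the stream.

We give a short, self-contained proof of this theorem. For each distance scale
we keep one list of bounded length, and an arrival appends one point to the list
and discards at most one. If the list is filled with points from the current
window, then the scale is too small. If it is not, then it represents the whole
window. The time to handle an arrival drops from $O((kz/\eps^d)^3\log\sigma)$ to
$O((kz/\eps^d)\log\sigma)$.
\end{abstract}

%---------------------------------------------------------------------
\section{Introduction}
%---------------------------------------------------------------------
The $k$-center problem is a basic model of clustering, in which a set of points
from a metric space $X$ is to be covered by $k$ small balls of equal radius. A
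few stray points can force the radius to be large, so one often allows $z$
points, the \emph{outliers}, to stay uncovered. For a finite multiset $Q$ in $X$
the optimal radius is then
\[
\optkz(Q) := \inf\{\, r\geq 0 : \text{some $k$ balls of radius $r$ in $X$ miss
at most $z$ points of $Q$}\,\}.
\]
In the \emph{sliding-window model} the points arrive one by one, and at time $t$
the input is the multiset $P(t)$ of points that arrived during $(t-W,t]$. The
task is to maintain a small \emph{sketch} from which a good solution for $P(t)$
can be computed.

Two parameters govern the size of the sketch. The \emph{doubling dimension} $d$
of $X$, which we treat as a constant, is the least number such that each ball
can be covered by at most $2^d$ balls of half its radius. The \emph{spread} is
$\sigma:=\dmax/\dmin$, where $[\dmin,\dmax]$ is a given interval containing all
nonzero distances between stream points. In asymptotic bounds, $z$ stands for
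$z+1$ and $\log\sigma$ stands for $1+\log\sigma$.

\paragraph*{Previous work.}
For general metrics and $z=0$, Cohen-Addad, Schwiegelshohn and Sohler~\cite{CSS}
obtained a $(6+\eps)$-approximation with $O((k/\eps)\log\sigma)$ storage. For
each guess of the radius they keep a bounded number of well-separated
\emph{attraction points}, each with the newest point it attracted, and they drop
the oldest attraction point when there are too many. Kim~\cite{Kim} and
Pellizzoni, Pietracaprina and Pucci~\cite{PPPa} refined this method in low
dimensions. Giliberti, Hajiaghayi and Monemizadeh~\cite{GHM} recently reached
the ratio $4+\eps$ in general metrics, with $O((k^2/\eps)\log\sigma)$ storage.

Outliers were first handled by De Berg, Monemizadeh and Zhong~\cite{BMZ}. Their
main theorem gives a deterministic sketch of size $O((kz/\eps^d)\log\sigma)$
from which an exact static algorithm recovers a $(1+\eps)$-approximation. At each
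scale the sketch consists of a timestamp, a set of mini-balls, up to $z+1$
representatives per mini-ball, and a set of outliers. After an arrival, the
approximation algorithm of Charikar et al.~\cite{CKMN} is used to find a longest
suffix of the stored points that can be clustered well, and the mini-balls and
outliers are recomputed around the resulting clusters. The proof checks that five
invariants survive this. The same paper gives a lower bound on the storage, which
De Berg, Biabani and Monemizadeh~\cite{BBM} raised to a matching
$\Omega((kz/\eps^d)\log\sigma)$ in the same lower-bound model.

The later algorithms with outliers that we know of have different guarantees.
Pellizzoni et al.~\cite{PPPb} combine attraction points with histograms. Their
updates are fast and they need no knowledge of $d$ or $\sigma$, but with exactly
$z$ outliers they obtain the ratio $3+\eps$ with
$O((z(k+z)/\eps^d)\log\sigma\log W)$ storage, for a window of $W$ points.
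According to~\cite{GHM}, Bulboaca, Jamalabadi and Schwiegelshohn obtain the ratio
$6+\eps$ with $O((z(k+z)/\eps)\log\sigma)$ storage.

\paragraph*{Our contribution.}
We give a simpler proof of the main theorem of~\cite{BMZ}
(Theorem~\ref{th:main}), of its extensions to fewer centers and to the diameter
(Theorem~\ref{th:diam}), and of its running times, with a better bound for
arrivals (Theorem~\ref{th:time}). We do not revisit the lower bounds.

Much of the framework is borrowed. Our anchors are a form of the attraction
points of~\cite{CSS}, which also uses doubling-type guesses of the radius and
drops old points first. Keeping the $z+1$ newest points of a mini-ball, and
expanding a static solution at the end, come from~\cite{BMZ}. The new step is to
put a single cap on the total number of stored points and to discard at most one
point per arrival. A list that overflows then stays filled with window points for
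as long as the lost point matters, and a filled list is itself a proof that the
optimal radius is large. As a result, the updates need no clustering subroutine,
no outlier set, no timestamp and no recomputation of mini-balls. There are also no
``orphaned'' representatives to count, as there are in~\cite{CSS,Kim,PPPb}.

%---------------------------------------------------------------------
\section{The algorithm}
%---------------------------------------------------------------------
Fix $k\geq1$, $z\geq0$ and $0<\eps<1$. As in~\cite{BMZ}, arrival times are
distinct, a distance can be computed in $O(1)$ time, and a point or an arrival
time takes $O(1)$ storage. Different arrivals count as different points, even
when they have the same location. Note that $\optkz(Q)\leq\optkz(Q')$ whenever
$Q\subseteq Q'$. Define
\[
N := \bigl\lceil k(z+1)(20/\eps)^d \bigr\rceil + z + 1 = O(kz/\eps^d).
\]
We first treat a single scale $\delta>0$, and then combine $O(\log\sigma)$ scales.

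%---------------------------------------------------------------------
\subsection{A sketch for the decision problem}
%---------------------------------------------------------------------
The sketch is a list $L$ of at most $N$ stream points in order of arrival. It is
initially empty. Each point $p$ is stored with its arrival time and with a
location $a(p)\in X$, its \emph{anchor}, which is chosen when $p$ arrives and
never changes. We write $S(t):=L\cap P(t)$ for the stored points that are in the
window at time $t$, and we call $L$ \emph{saturated} at time $t$ if $|S(t)|=N$.

\paragraph*{Handling departures.}
The list is left as it is. Expired points are simply not part of $S(t)$.

\paragraph*{Handling arrivals.}
A new point is processed by Algorithm~\ref{alg:arrival}.

\begin{algorithm}[h]
\caption{\textsc{Insert}$(L,p)$}\label{alg:arrival}
\begin{enumerate}
\item\label{st:add} If some $q\in L$ has $\dist(p,a(q))\leq\delta$, set
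      $a(p):=a(q)$ for the first such $q$. If not, set $a(p):=p$.
      Append $p$ to $L$.
\item\label{st:local} If $z+2$ points of $L$ have anchor $a(p)$, discard the
      oldest of them.
\item\label{st:global} Otherwise, if $|L|=N+1$, discard the oldest point of $L$.
\end{enumerate}
\end{algorithm}

\noindent
Thus $|L|\leq N$ after every arrival. Steps~\ref{st:add} and~\ref{st:local}
directly enforce the following.
\begin{description}
\item[(Inv)] Every point is within distance $\delta$ of its anchor. Distinct
anchors of points in $L$ are more than $\delta$ apart, and each is shared by at
most $z+1$ points of $L$.
\end{description}

\begin{lemma}\label{le:cover}
If $L$ is not saturated at time $t$, then every point $p\in P(t)\setminus S(t)$
has $z+1$ points of $S(t)$ within distance $2\delta$.
\end{lemma}

\begin{proof}
The point $p$ has been discarded. Among the points discarded by time $t$ that have
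anchor $a(p)$, let $q$ be the one that arrived last. Since $q$ is at least as new
as $p$, both $q$ and all points newer than $q$ are in $P(t)$.

Suppose $q$ was discarded in Step~\ref{st:global}. This left $N$ points newer than
$q$ in $L$. Every later arrival adds a point newer than $q$ and discards at most
one point, so $L$ still has $N$ such points at time $t$. Then $L$ is saturated, a
contradiction.

Hence $q$ was discarded in Step~\ref{st:local}. This left $z+1$ points in $L$ that
are newer than $q$ and have anchor $a(p)$. By the choice of $q$, none of them has
been discarded since, so they are in $S(t)$. Like $p$, they lie within distance
$\delta$ of $a(p)$.
\end{proof}

\begin{lemma}\label{le:pack}
If $L$ is saturated at time $t$, then $\optkz(P(t))\geq4\delta/\eps$.
\end{lemma}

\begin{proof}
Otherwise, some $k$ balls of radius $4\delta/\eps$ cover all but at most $z$
points of $S(t)$. The anchors of the covered points lie in the $k$ concentric
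balls of radius $5\delta/\eps$. Applying the doubling property
$\lceil\log_2(10/\eps)\rceil$ times, we cover each of these balls by at most
$(20/\eps)^d$ balls of radius at most $\delta/2$. By (Inv), a small ball contains
at most one anchor, and this anchor accounts for at most $z+1$ points. So
$|S(t)|\leq k(20/\eps)^d(z+1)+z<N$, a contradiction.
\end{proof}

%---------------------------------------------------------------------
\subsection{A sketch for the optimization problem}
%---------------------------------------------------------------------
Let $m:=\lceil\log_2\sigma\rceil$. For $0\leq i\leq m$ we maintain a list $L_i$ at
scale $\delta_i:=2^i\dmin/4$. Algorithm~\ref{alg:report} computes a solution from
these lists. As in~\cite{BMZ}, it may call a $c$-approximation algorithm $\mathcal A$
for the static problem, where $c=1$ means that $\mathcal A$ is exact.

\begin{algorithm}[h]
\caption{\textsc{Report}$(t)$}\label{alg:report}
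\begin{enumerate}
\item Find the smallest $i$ such that $L_i$ is not saturated at time $t$.
\item Set $S:=L_i\cap P(t)$. Set $\eta:=0$ if $i=0$, and $\eta:=2\delta_i$ if $i>0$.
\item Run $\mathcal A$ on $S$, add $\eta$ to the radius of its $k$ balls, and
      report these balls.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{th:main}
The lists $L_0,\ldots,L_m$ form a deterministic sketch of size
$O((kz/\eps^d)\log\sigma)$. At any time $t$, \textsc{Report} returns $k$ balls of
radius at most $(c+\eps)\cdot\optkz(P(t))$ that miss at most $z$ points of $P(t)$.
In particular, an exact solution for the subset $S\subseteq P(t)$ yields a
$(1+\eps)$-approximation for $P(t)$.
\end{theorem}

\begin{proof}
There are $m+1$ lists of length at most $N$, which gives the size. The index $i$
exists because $\optkz(P(t))\leq\dmax<4\delta_m/\eps$, so that $L_m$ is not
saturated by Lemma~\ref{le:pack}. We claim that
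\begin{equation}\label{eq:key}
\begin{gathered}
\eta\leq\eps\cdot\optkz(P(t)), \quad\text{and}\\
\text{every point of $P(t)\setminus S$ has $z+1$ points of $S$ within distance $\eta$.}
\end{gathered}
\end{equation}
For $i=0$ this follows from Lemma~\ref{le:cover}, since stream points within
distance $2\delta_0<\dmin$ have the same location. For $i>0$ the second part is
Lemma~\ref{le:cover}. The first part holds because $L_{i-1}$ is saturated, so
Lemma~\ref{le:pack} gives $\eta=4\delta_{i-1}\leq\eps\cdot\optkz(P(t))$.

The balls found by $\mathcal A$ have radius at most
$c\cdot\optkz(S)\leq c\cdot\optkz(P(t))$, so the reported radius is as claimed.
These balls miss at most $z$ points of $S$. By~\eqref{eq:key}, each point of
$P(t)\setminus S$ is therefore within distance $\eta$ of a covered point, and it
is covered once the balls are expanded.
\end{proof}

Let $\diam_z(Q)$ be the smallest diameter that can be obtained by removing at most
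$z$ points from $Q$, where the empty set has diameter $0$.

\begin{theorem}\label{th:diam}
The same sketch gives the guarantee of Theorem~\ref{th:main} for $k'$ centers, for
every $1\leq k'\leq k$. Moreover,
$(1-2\eps)\diam_z(P(t))\leq\diam_z(S)\leq\diam_z(P(t))$.
\end{theorem}

\begin{proof}
Since $\optkz\leq\opt_{k',z}$, statement~\eqref{eq:key} holds with $k'$ in place of
$k$, and the last paragraph of the previous proof applies unchanged.

The upper bound on $\diam_z(S)$ follows from $S\subseteq P(t)$. For the lower bound,
choose $Z\subseteq S$ with $|Z|\leq z$ and $\diam(S\setminus Z)=\diam_z(S)$.
By~\eqref{eq:key}, each point of $P(t)\setminus Z$ is within distance $\eta$ of a
point of $S\setminus Z$, so $\diam_z(P(t))\leq\diam_z(S)+2\eta$. Finally,
$\eta\leq\eps\cdot\optkz(P(t))\leq\eps\cdot\diam_z(P(t))$, because a set of diameter
$D$ fits in a ball of radius $D$.
\end{proof}

%---------------------------------------------------------------------
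\subsection{Time complexity}
%---------------------------------------------------------------------
\textsc{Insert} scans its list a constant number of times, which takes $O(N)$ time.
A list is saturated exactly when it has $N$ points and its oldest point is in the
window, and this can be tested in $O(1)$ time. So we can recompute the index $i$
used by \textsc{Report} in $O(\log\sigma)$ time after each arrival and each
departure of a stored point. Extracting $S$ from $L_i$ takes $O(N)$ time. Together
with $c+\eps\leq(1+\eps)c$, this proves the following.

\begin{theorem}\label{th:time}
Let $0<\eps<1$, and suppose that the static $k$-center problem with $z$ outliers
has a $c$-approximation algorithm that takes time $T(n)\geq n$ on at most $n$
points. Then there is a deterministic sliding-window sketch such that:
\begin{itemize}
\item its size is $O((kz/\eps^d)\log\sigma)$;
\item a departure takes $O(\log\sigma)$ time and an arrival takes
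      $O((kz/\eps^d)\log\sigma)$ time;
\item at any time $t$, a solution for $P(t)$ of radius at most
      $(1+\eps)c\cdot\optkz(P(t))$ can be computed in $O(T(N))$ time, where
      $N=O(kz/\eps^d)$.
\end{itemize}
\end{theorem}

\begin{remark}
We use the constant $d$ to set $N$, whereas the algorithm of~\cite{BMZ} runs without
knowing~$d$. If $d$ is unknown, we can borrow their test and their timestamp, at the
cost of one call to a static algorithm $\mathcal A$ with constant ratio $c$ per list
and arrival. In Step~\ref{st:global} of \textsc{Insert}, replace the condition
$|L|=N+1$ by ``$\mathcal A$ returns a radius above $4c\delta/\eps$ on $L$''. Store the
arrival time of the newest point $q^*$ discarded in this step, and call $L$ saturated
while $q^*$ is in the window.

Lemma~\ref{le:cover} still holds, since the case of Step~\ref{st:global} is now
excluded by definition. Lemma~\ref{le:pack} still holds, since just before $q^*$ was
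discarded the list had optimal radius above $4\delta/\eps$ and contained no point
older than $q^*$, so it was a subset of $P(t)$. The list grows only when $\mathcal A$
covers all but at most $z$ of its points with radius $4c\delta/\eps$. The count in the
proof of Lemma~\ref{le:pack}, with $\eps/c$ in place of $\eps$, then gives
$|L|=O(kz/\eps^d)$. Hence Theorems~\ref{th:main} and~\ref{th:diam} hold for this
variant too.
\end{remark}

%---------------------------------------------------------------------
\section{Concluding remarks}
%---------------------------------------------------------------------
We obtained the sliding-window theorem of De Berg, Monemizadeh and Zhong from one
bounded list per scale and two short lemmas. The procedure \textsc{Insert} never
refers to $W$, so the same lists serve all window lengths at once.

By~\cite{BBM} the storage cannot be improved in the lower-bound model of~\cite{BMZ},
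but the update time may well be. For instance, can an arrival be handled in time
independent of $z$ with an equally simple sketch?

\begin{thebibliography}{9}

\bibitem{BBM}
M.~de Berg, L.~Biabani and M.~Monemizadeh.
$k$-Center clustering with outliers in the MPC and streaming model.
arXiv:2302.12811, 2023.

\bibitem{BMZ}
M.~de Berg, M.~Monemizadeh and Y.~Zhong.
$k$-Center clustering with outliers in the sliding-window model.
In \emph{Proc.\ ESA 2021}, LIPIcs 204, pages 13:1--13:13. arXiv:2109.11853.

\bibitem{CKMN}
M.~Charikar, S.~Khuller, D.~M.~Mount and G.~Narasimhan.
Algorithms for facility location problems with outliers.
In \emph{Proc.\ SODA 2001}, pages 642--651.

\bibitem{CSS}
V.~Cohen-Addad, C.~Schwiegelshohn and C.~Sohler.
Diameter and $k$-center in sliding windows.
In \emph{Proc.\ ICALP 2016}, pages 19:1--19:12.

\bibitem{GHM}
J.~Giliberti, M.~Hajiaghayi and M.~Monemizadeh.
Optimal bounds for sliding-window $k$-center.
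arXiv:2612.12019, 2026.

\bibitem{Kim}
S.-S.~Kim.
Computing Euclidean $k$-center over sliding windows.
arXiv:2001.01035, 2020.

\bibitem{PPPa}
P.~Pellizzoni, A.~Pietracaprina and G.~Pucci.
Adaptive $k$-center and diameter estimation in sliding windows.
\emph{International Journal of Data Science and Analytics}, 2022.

\bibitem{PPPb}
P.~Pellizzoni, A.~Pietracaprina and G.~Pucci.
$k$-Center clustering with outliers in sliding windows.
\emph{Algorithms} 15(2):52, 2022. arXiv:2201.02448.

\end{thebibliography}
\end{document}
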